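\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}

\begin{document}

\title[Optimal differentiable normal linearization]{Optimal differentiable normal linearization of partially and normally hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a partially hyperbolic fixed point, a $C^{1,\alpha}$ diffeomorphism is known to be conjugate to its Takens normal form by a homeomorphism that is differentiable on the center manifold, with a remainder of order $1+\beta$ for some small $\beta>0$. We find the optimal order. Every $\beta<\alpha$ is possible, whatever the eigenvalues are. The value $\beta=\alpha$ is possible for all maps with a given linear part if and only if no two moduli $\lambda_i,\lambda_j\ne1$ of eigenvalues satisfy $\lambda_i=\lambda_j^{1+\alpha}$. The existence statements follow from a global theorem near a compact normally hyperbolic manifold. We also determine exactly for which spectral bands the Pugh--Shub conjugacy can always be chosen uniformly differentiable along the manifold, with a prescribed order. In general it cannot, even for $C^\infty$ maps.
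\end{abstract}

\maketitle

\section{Introduction}

The linearization problem asks for coordinates in which a diffeomorphism $F$ coincides with its derivative at a fixed point. Smooth coordinates exist under non-resonance conditions, as Sternberg (\cite{Ste}) showed. Continuous ones exist at every hyperbolic fixed point, by the theorem of Grobman (\cite{Gr}) and Hartman (\cite{Ha}). Both results have counterparts near invariant manifolds. Takens (\cite{Ta}) smoothly linearized the directions normal to a center manifold, again assuming non-resonance. Pugh and Shub (\cite{PS}) obtained a topological normal linearization near any compact normally hyperbolic manifold. See \cite{BK,GK} for smooth normal forms over a nontrivial base, and \cite{Tang} for recent H\"older estimates on vector bundles.

With resonances a $C^1$ conjugacy may not exist (\cite{Ha}), but one can still ask for differentiability at the fixed point. This question goes back to van Strien (\cite{vS}) and was settled for $C^\infty$ maps by Guysinsky, Hasselblatt and Rayskin (\cite{GHR}). For $C^{1,\alpha}$ maps, Zhang, Lu and Zhang (\cite{ZLZ}) found a conjugacy $x+O(|x|^{1+\beta})$ with some $\beta>0$. Their theorem holds in Banach spaces under a bandwidth condition, later relaxed by Lu, Xia and Zhang (\cite{LXZ}); a nonautonomous version is in \cite{DZZ}. Finer information is available in special cases. Tong and Li (\cite{TL}) determined the optimal regularity of $C^1$ linearizations in the plane, and Kogelbauer and de la Llave (\cite{KL}) gave logarithmic expansions for analytic contractions.

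The work closest to ours is that of Lu, Xia, Zhang and Zhang (\cite{LXZZ}), who allowed a center direction. They conjugated a $C^{1,\alpha}$ diffeomorphism to its Takens normal form, with remainder $O(|x-\tilde x_c|^{1+\beta})$ at each point $\tilde x_c$ of the center manifold. Their exponent $\beta$ is small and restricted by the spectrum, and their theorem is local. In this paper we prove the following.
\begin{itemize}
\item Every $\beta<\alpha$ is attained, with no condition on the spectrum. The only obstruction to $\beta=\alpha$ is a relation $\lambda_i=\lambda_j^{1+\alpha}$ between moduli of eigenvalues.
\item When a center direction is present, no modulus of continuity of $DF$ weaker than H\"older guarantees uniform differentiability.
\item The result extends to a whole compact normally hyperbolic manifold, under a condition on the spectral bands that is necessary and sufficient.
\end{itemize}

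The proof in \cite{LXZZ} straightens foliations and linearizes one spectral block at a time, and these steps lower the exponent. We obtain the conjugacy from a single equation. A homogeneous partition of unity cuts the nonlinearity into pieces, each supported where one block of the normal variable dominates. Each component of each piece is summed either over the future or over the past of the linear orbit. The main difficulty is injectivity, because the normal form is only H\"older in the center variable. We overcome it with a retraction onto the invariant manifold that commutes exactly with $F$ in the region where orbits pass closest to that manifold.

Several ingredients are borrowed. Splitting a nonlinearity into a forward and a backward part is classical (\cite{Ste,Bel,BK}), and so is gluing across a fundamental domain. Linearizing along the orbit of the base point, and using Whitney's theorem to prescribe a derivative along the center manifold, follow \cite{LXZZ}. Our skew-product counterexamples are similar in spirit to the Hilbert space example of Rodrigues and Sol\`a-Morales (\cite{RS}).

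Section \ref{s2} contains the statements and two lemmas. Section \ref{s3} solves the conjugacy equation, and Section \ref{s4} proves the existence theorems. The retraction and the injectivity used there are established in Sections \ref{s5} and \ref{s6}. Section \ref{s7} gives the counterexamples.

\section{Main results and preliminaries}\label{s2}

\subsection{Main results}
Fix $\alpha\in(0,1]$. Let $F$ be a $C^{1,\alpha}$ diffeomorphism near $0\in\R^d$ with $F(0)=0$, and put $A:=DF(0)$. Consider the invariant decomposition
$$\R^d=X_c\oplus X_1\oplus\cdots\oplus X_\ell,\qquad \ell\ge1,$$
where the eigenvalues of $A$ have modulus $1$ on $X_c$ and modulus $\lambda_j\neq1$ on $X_j$, the $\lambda_j$ being distinct. Let $X_s$ and $X_u$ be the sums of the $X_j$ with $\lambda_j<1$ and $\lambda_j>1$, and let $X_{su}:=X_s\oplus X_u$. Any of $X_c,X_s,X_u$ may be zero. We write $\pi_*$ for the projections and $x_*:=\pi_*x$. As in \cite[Lemma 1]{LXZZ}, we straighten a $C^{1,\alpha}$ center manifold, so that $X_c$ is locally invariant. Put $g:=F|_{X_c}$.

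A \emph{Takens conjugacy} is a homeomorphism $\mathcal H$ between neighborhoods of $0$ that fixes the points of $X_c$ and satisfies
\begin{equation}\label{takens}
\mathcal H^{-1}\circ F\circ\mathcal H(x)=g(x_c)+A_s(x_c)x_s+A_u(x_c)x_u
\end{equation}
near $0$, with linear maps $A_*(x_c):X_*\to X_*$. It \emph{has exponent $\beta$} if there is a continuous family of invertible linear maps $\Delta(\tilde x_c)$, with $\Delta(0)=id$, such that
\begin{equation}\label{expo}
|\mathcal H^{\pm1}(x)-\tilde x_c-\Delta(\tilde x_c)^{\pm1}(x-\tilde x_c)|\le C|x-\tilde x_c|^{1+\beta}
\end{equation}
for all $x\in\R^d$ and $\tilde x_c\in X_c$ in a neighborhood of $0$. It is \emph{uniformly differentiable} if the left side of \eqref{expo} is $o(|x-\tilde x_c|)$ uniformly in $\tilde x_c$.

\begin{theorem}\label{local}
Let $F$ be as above.
\begin{enumerate}
\item[(i)] For every $\beta\in(0,\alpha)$, $F$ has a Takens conjugacy of exponent $\beta$.
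\item[(ii)] If $\lambda_i\ne\lambda_j^{1+\alpha}$ for all $i,j$, then $F$ has a Takens conjugacy of exponent $\alpha$.
\item[(iii)] If $X_c=\{0\}$, then $F$ has a linearization $\mathcal H^{\pm1}(x)=x+O(|x|^{1+\alpha}|\log|x||^\nu)$ for some $\nu$. One can take $\nu=1$ when $A$ is diagonalizable over $\mathbb C$.
\end{enumerate}
In {\rm(i)} and {\rm(ii)}, the maps $A_s(\cdot)$, $A_u(\cdot)$, $\Delta(\cdot)$ are $\alpha$-H\"older, and $A_*(0)=A|_{X_*}$.
\end{theorem}

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] For every $A$ there is a $C^{1,\alpha}$ map $F$ with $DF(0)=A$ that has no Takens conjugacy of the form $x+o(|x|^{1+\alpha})$. If $\lambda_i=\lambda_j^{1+\alpha}$ for some $i,j$, there is one that has no Takens conjugacy of the form $x+o(|x|^{1+\alpha}|\log|x||)$.
\item[(ii)] There is a $C^{1,\alpha}$ map $F$ on $\R^3$ such that no Takens conjugacy has all the exponents $\beta<\alpha$ on one and the same neighborhood of $0$.
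\item[(iii)] Let $\omega$ be a concave modulus of continuity that is not $O(t^\gamma)$ at $0$ for any $\gamma>0$. There is a $C^1$ map $F$ on $\R^3$ whose derivative has modulus of continuity $O(\omega)$ near $0$ and which has no uniformly differentiable Takens conjugacy.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{LXZZ} is Theorem \ref{local}(i) for one small $\beta$. It is also shown there that $C^1$ regularity is not enough. Theorem \ref{sharp}(iii) excludes every non-H\"older modulus, including those satisfying Dini conditions with logarithmic weights.
\end{remark}

We turn to the global setting. Let $F$ be a $C^{1,\alpha}$ diffeomorphism of a smooth Riemannian manifold $M$. Let $V$ be a compact invariant $C^1$ submanifold without boundary, and put $g:=F|_V$ and $T:=DF|_{T_VM}$. Write $\m(L):=\|L^{-1}\|^{-1}$. Assume that $V$ is \emph{normally hyperbolic}. This means that there is a continuous invariant splitting $T_VM=E^s\oplus E_0\oplus E^u$, with $E_0=TV$, and constants $C>0$, $\theta\in(0,1)$ such that
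\begin{equation}\label{NH}
\|T^k|_{E^*(p)}\|\le C\theta^{|k|}\min\{1,\m(T^k|_{E_0(p)})\},\qquad p\in V,
\end{equation}
for $*=s$, $k\ge0$ and for $*=u$, $k\le0$. Fix a continuous invariant splitting
$$N:=E^s\oplus E^u=E_1\oplus\cdots\oplus E_\ell$$
in which each $E_j$ lies in $E^s$ or in $E^u$. Let $P_0,\dots,P_\ell$ be the projections of $T_VM$ onto $E_0,\dots,E_\ell$. By Lemma \ref{holder} in the Appendix, $P_0$ is always H\"older with some positive exponent.

A \emph{normal linearization with remainder $h$} is a homeomorphism $H$, from a neighborhood of the zero section of $N$ onto a neighborhood of $V$, such that near the zero section
$$F\circ H=H\circ T,\qquad H(v)=\exp_p(v+h(v))\quad\text{for }v\in N(p).$$
All estimates on $h$ are understood to be uniform in $p$. For $1\le i,j\le\ell$, call the pair $(i,j)$ \emph{$\gamma$-separated} if, for some $C>0$ and $\theta\in(0,1)$,
\begin{equation}\label{sep}
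\|T^k|_{E_j(p)}\|^{1+\gamma}\le C\theta^{|k|}\,\m(T^k|_{E_i(p)}),\qquad p\in V,
\end{equation}
holds either for all $k\ge0$ (a \emph{forward} pair) or for all $k\le0$ (a \emph{backward} pair).

\begin{theorem}\label{global}
Let $0<\beta\le\alpha$. Suppose that $P_0$ is $\beta$-H\"older and that each pair $(i,j)$ is $\gamma_{ij}$-separated for some $\gamma_{ij}\in[\beta,\alpha]$. Then $F$ has a normal linearization with remainder $O(|v|^{1+\beta})$.
\end{theorem}

For example, if $\dim E^s\le1$ and $\dim E^u\le 1$, all pairs are $\alpha$-separated by \eqref{NH}. The Pugh--Shub conjugacy can then always be chosen differentiable along $V$.

Let $I_1,\dots,I_\ell\subset\R\setminus\{0\}$ be disjoint compact intervals. We say that $(F,V)$ \emph{has bands $I_1,\dots,I_\ell$} if, for every $\varsigma>0$,
\begin{equation}\label{band}
C_\varsigma^{-1}e^{(\min I_j-\varsigma)k}|v|\le|T^kv|\le C_\varsigma e^{(\max I_j+\varsigma)k}|v|,\qquad v\in E_j,\ k\ge0 .
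\end{equation}
In that case $(i,j)$ is $\gamma$-separated whenever $I_i\cap(1+\gamma)I_j=\emptyset$. It is forward if $(1+\gamma)I_j$ lies to the left of $I_i$, and backward otherwise.

\begin{theorem}\label{bands}
For such intervals and $0\le\beta<\alpha$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is no pair $(i,j)$ for which $I_i$ meets both $(1+\beta)I_j$ and $(1+\alpha)I_j$.
\item[(b)] Every $(F,V)$ with these bands, and with $P_0$ H\"older of some exponent greater than $\beta$, has a normal linearization with remainder $o(|v|^{1+\beta})$.
\end{enumerate}
If $\alpha=1$ and {\rm(a)} fails, there is a $C^\infty$ counterexample to {\rm(b)}.
\end{theorem}

\begin{remark}
For $\beta=0$ the assumption on $P_0$ is automatic, and (a) reads $I_j\cap(1+\alpha)I_j=\emptyset$ for all $j$. This is the bandwidth condition of \cite{LXZ} for fixed points in Banach spaces. The single band $[-2,-1]$ yields a $C^\infty$ diffeomorphism of $S^1\times\R^2$ with no uniformly differentiable normal linearization.

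The counterexamples in Theorem \ref{sharp}(ii), (iii) and Theorem \ref{bands} concern estimates that are uniform along the invariant manifold. They do not exclude non-uniform pointwise differentiability. Away from the invariant manifold we claim only continuity, as in \cite{LXZZ}.
\end{remark}

\subsection{Some lemmas}
In this subsection and in Sections \ref{s3}, \ref{s5} and \ref{s6} we assume the hypotheses of Theorem \ref{global}. The constants $C>0$ and $\theta\in(0,1)$ may change from line to line. They never depend on the parameter $\epsilon$ of Section \ref{s3}.

Choose continuous norms on the $E_i$ for which $T$ strictly contracts each $E_j\subset E^s$ and $T^{-1}$ strictly contracts each $E_j\subset E^u$. Put $|u|:=\max_{i}|P_iu|$ on $T_VM$, and fix $\Lambda\ge\max\{1,\|T\|,\|T^{-1}\|\}$. For $v=v^s+v^u\in N(p)$ write $v_k:=T^kv$ and $p_k:=g^k(p)$. Then
\begin{equation}\label{convex}
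|v_k|\le\max\{|v_{k_1}|,|v_{k_2}|\}\qquad\text{for }k_1\le k\le k_2 .
\end{equation}

We define weights on the nonzero vectors of $N$. Designate each pair $(i,j)$ as forward or backward, in accordance with \eqref{sep} for $\gamma=\gamma_{ij}$. For $1\le i,j\le\ell$ put
$$\varrho_j(v):=\frac{(2|P_jv|-|v|)_+}{\sum_{l=1}^\ell(2|P_lv|-|v|)_+},\qquad
\chi_i:=\sum_{j:\ (i,j)\text{ backward}}\varrho_j .$$
The denominator is at least $|v|$. Hence, for $v,v'$ in the same fiber,
\begin{equation}\label{lipchi}
|\chi_i(v)-\chi_i(v')|\le C|v-v'|/|v|,\qquad 1\le i\le\ell .
\end{equation}

For the tangential component put $t(v):=|v^u|/(|v^s|+|v^u|)$. If $0<t(v)<1$, then $t(v_k)$ increases strictly from $0$ to $1$ as $k$ runs through $\mathbb Z$; otherwise it is constant. Let $\varphi$ be continuous and nondecreasing, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Define
$$\chi:=\varphi\circ t,\qquad\chi_0:=\chi\circ T,\qquad\kappa:=\chi_0-\chi\ge0 .$$
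Then $\sum_k\kappa(v_k)=1$ whenever $0<t(v)<1$.

\begin{lemma}\label{weights}
Let $0<|v|\le1$ and $|v_k|\le1$.
\begin{enumerate}
\item[(a)] If $0\le i\le\ell$ and $\chi_i(v_k)\ne\mathbf 1_{k\ge0}$, then
$\|T^{-k-1}|_{E_i(p_{k+1})}\|\,|v_k|^{1+\alpha}\le C\theta^{|k|}|v|^{1+\beta}$.
\item[(b)] If $\kappa(v_k)\ne0$, then $|v_k|\le C|v|$ and
$\|T^{-k}|_{E_0(p_k)}\|\,|v_k|^{1+\beta}\le C\theta^{|k|}|v|^{1+\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\|T^{-k}|_{E_i(p_k)}\|=1/\m(T^k|_{E_i(p)})$, and that one more application of $T^{-1}$ costs a factor at most $\Lambda$.

Let $i\ge1$. The hypothesis of (a) gives an index $j$ with $\varrho_j(v_k)\ne0$ such that $(i,j)$ is forward if $k\ge0$ and backward if $k<0$. Thus $|v_k|\le2|P_jv_k|$. With $\gamma=\gamma_{ij}$,
$$|v_k|^{1+\alpha}\le|v_k|^{1+\gamma}\le4\|T^k|_{E_j(p)}\|^{1+\gamma}|v|^{1+\beta},$$
and (a) follows from \eqref{sep}.

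Now assume the hypothesis of (a) with $i=0$, or that of (b). If $k\ge0$, then $t(v_k)<\frac23$, so $|v_k|\le2|v_k^s|$. If $k<0$, then $t(v_{k+1})>\frac13$, so $|v_k|\le2\Lambda^2|v^u_k|$. In both cases \eqref{NH} gives $|v_k|\le C|v|$ and $|v_k|\le C\theta^{|k|}\m(T^k|_{E_0(p)})|v|$. These two inequalities imply the remaining claims.
\end{proof}

Let $K(s):=\{v\in N:v\ne0,\ s\le t(v)\le1-s\}$. Fix $t_0\in(0,\frac19]$ such that $\kappa=0$ outside $K(3t_0)$. Fix $m\ge1$ such that
\begin{equation}\label{m}
t(v_{-m})<\tfrac14\quad\text{and}\quad t(v_m)>\tfrac34\qquad\text{for all }v\in K(t_0).
\end{equation}
Given $\eta\in(0,\frac13]$ and $\delta>0$, call $(v,u)\in N(p)\times T_pM$ \emph{admissible} if $0<|v|\le\delta$ and $|u-v|\le\eta|v|$. Such a $u$ is uniformly transverse to $TV$. So, for small $\delta$,
\begin{equation}\label{dist}
C^{-1}|v|\le \operatorname{dist}(\exp_pu,V)\le C|v| .
\end{equation}
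The next lemma will be proved in Section \ref{s5}. It is vacuous if $E^s$ or $E^u$ is zero, and then $\kappa\equiv0$.

\begin{lemma}\label{retr}
There are $\eta\in(0,\frac13]$, $\delta>0$, an open set $\mathcal C\subset M$ and a $C^1$ map $\sigma:\mathcal C\to V$ with the following properties.
\begin{enumerate}
\item[(a)] For admissible $(v,u)$ we have $v\in K(3t_0)\Rightarrow\exp_pu\in\mathcal C\Rightarrow v\in K(t_0)$.
\item[(b)] If $(v,u)$ is admissible and $\exp_pu\in\mathcal C$, then $\sigma_p:=\exp_p^{-1}\circ\,\sigma\circ\exp_p$ satisfies
$$|\sigma_p(u)-P_0u|\le C|u|^{1+\beta},\qquad\|D\sigma_p(u)-P_0\|\le C|u|^\beta .$$
\item[(c)] If $y,F^k(y)\in\mathcal C$ and $|k|\le m$, then $\sigma(F^k(y))=g^k(\sigma(y))$.
\end{enumerate}
\end{lemma}

\section{A weighted Lyapunov--Perron equation}\label{s3}

For small $u\in T_pM$ put $f(u):=\exp_{g(p)}^{-1}F(\exp_pu)-Tu$. Then $f(0)=0$, and $\|Df(u)\|\le C|u|^\alpha$ along the fibers. Let $\rho:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\epsilon>0$ define $\tilde f(u):=\rho(|u|/\epsilon)f(u)$ on all of $T_VM$. On the ball of radius $R$ in a fiber, $\tilde f$ has Lipschitz constant at most $C\min\{R,\epsilon\}^\alpha$. In particular, $T+\tilde f$ is injective on each fiber.

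Let $B:=\{v\in N:|v|\le6\Lambda\epsilon\}$, where $6\Lambda\epsilon\le\min\{\delta,1\}$. Let $\mathfrak B$ be the set of continuous maps $h:B\to T_VM$ with $h(v)\in T_pM$ for $v\in N(p)$ and $|h(v)|\le\eta|v|$. It is a complete metric space for the norm $\|h\|:=\sup_{v\ne0}|h(v)|/|v|$. For $h\in\mathfrak B$, $v\in B$ and $u=v+h(v)$, define
$$\phi_h(v):=\tilde f(u),\qquad\psi_h(v):=\kappa(v)\rho(|u|/\epsilon)\,P_0\big(u-\sigma_p(u)\big).$$
Here $\psi_h(v):=0$ if $v\notin K(3t_0)$, and Lemma \ref{retr}(a) shows that $\psi_h$ is well defined. Both maps vanish for $|v|\ge3\epsilon$, and we extend them by zero to continuous maps on $N$. Our equation is $h=\mathcal Kh$, where $\mathcal Kh$ vanishes on the zero section and, for $v\neq0$,
\begin{equation}\label{LP}
\mathcal Kh(v):=\sum_{k\in\mathbb Z}\sum_{i=0}^\ell\big(\chi_i(v_k)-\mathbf 1_{k\ge0}\big)T^{-k-1}P_i\phi_h(v_k)+\sum_{k\in\mathbb Z}T^{-k}\psi_h(v_k).
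\end{equation}

\begin{proposition}\label{solve}
For small $\epsilon$, the operator $\mathcal K$ has a unique fixed point $h\in\mathfrak B$, and $|h(v)|\le C|v|^{1+\beta}$. The map $u(v):=v+h(v)$ satisfies
\begin{equation}\label{rec}
u(Tv)=Tu(v)+\tilde f(u(v))\qquad\text{whenever }v,Tv\in B .
\end{equation}
In particular, $H(v):=\exp_pu(v)$ satisfies $F(H(v))=H(Tv)$ for $|v|\le\epsilon/2$.
\end{proposition}

\begin{proof}
For $h,h'\in\mathfrak B$, the bounds on $\tilde f$ and Lemma \ref{retr}(b) give
\begin{align*}
|\phi_h(v)|&\le C|v|^{1+\alpha},& |\phi_h(v)-\phi_{h'}(v)|&\le C|v|^{1+\alpha}\|h-h'\|,\\
|\psi_h(v)|&\le C\kappa(v)|v|^{1+\beta},& |\psi_h(v)-\psi_{h'}(v)|&\le C\kappa(v)|v|^{1+\beta}\|h-h'\| .
\end{align*}
Only indices with $v_k\in B$ contribute to \eqref{LP}. By Lemma \ref{weights}, the $k$-th terms are bounded by $C\theta^{|k|}|v|^{1+\beta}$. So the series converge uniformly, $\mathcal Kh$ is continuous, and
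$$|\mathcal Kh(v)|\le C|v|^{1+\beta},\qquad|\mathcal Kh(v)-\mathcal Kh'(v)|\le C|v|^{1+\beta}\|h-h'\| .$$
Since $|v|^\beta\le C\epsilon^\beta$ on $B$, the operator $\mathcal K$ is a contraction of $\mathfrak B$ for small $\epsilon$.

Shift the index in \eqref{LP} to compute $\mathcal Kh(Tv)-T\mathcal Kh(v)$. All terms cancel except the one coming from the jump of $\mathbf 1_{k\ge0}$, which is $\sum_iP_i\phi_h(v)=\phi_h(v)$. This proves \eqref{rec}. Finally, $\tilde f(u(v))=f(u(v))$ when $|v|\le\epsilon/2$.
\end{proof}

Note that the second sum in \eqref{LP} plays no role in \eqref{rec}. Its purpose is to let us recover the base point of $v$ from $H(v)$.

\section{Proof of the existence theorems}\label{s4}

We use the following lemma, whose proof is given in Section \ref{s6}.

\begin{lemma}\label{inj}
If $\epsilon$ is small, then $H$ is injective on a neighborhood of the zero section.
\end{lemma}

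\begin{proof}[Proof of Theorem {\rm\ref{global}}]
The total space of $N$ is a topological manifold of dimension $\dim M$. By Lemma \ref{inj} and invariance of domain, $H$ maps an open neighborhood of the zero section homeomorphically onto an open neighborhood of $V$. The remaining claims are in Proposition \ref{solve}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{bands}, (a)$\Rightarrow$(b)}]
By compactness of the intervals, (a) still holds for some $\beta'\in(\beta,\alpha)$ such that $P_0$ is $\beta'$-H\"older. Each pair is then $\beta'$-separated or $\alpha$-separated. Apply Theorem \ref{global} with $\beta'$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{local}}]
In case (ii) put $\beta=\alpha$. In case (i) we may increase $\beta$ slightly, and so assume that $\lambda_i\ne\lambda_j^{1+\beta}$ for all $i,j$.

\emph{Step 1. Compactify the center direction.}
Regard $X_c$ as an affine chart of the projective space $\mathbb P:=\mathbb P(X_c\oplus\R)$. Put $M:=\mathbb P\times X_{su}$ and $V:=\mathbb P\times\{0\}$, with a metric that is Euclidean near $0$. The map $A$ extends to a diffeomorphism $F_0$ of $M$, acting on $\mathbb P$ through $A|_{X_c}\oplus1$. All eigenvalues of this matrix have modulus $1$, so $\|DF_0^k|_{TV}\|$ grows at most polynomially in $|k|$.

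Let $\rho_0$ be a smooth compactly supported function on $\R^d$, equal to $1$ near $0$. Define $F_r(x):=Ax+\rho_0(x/r)(F(x)-Ax)$ on $\R^d$, and $F_r:=F_0$ on the rest of $M$. For small $r$ this is a $C^{1,\alpha}$ diffeomorphism that preserves $V$ and equals $F$ near $0$. Moreover, $F_r\to F_0$ in $C^1$ as $r\to0$.

Dominated splittings, and strict exponential bounds on their summands, persist under $C^1$-small perturbations by the cone criterion. Hence, given $\varsigma>0$, for small $r$ the pair $(F_r,V)$ is normally hyperbolic with bands $[\log\lambda_j-\varsigma,\log\lambda_j+\varsigma]$. Its rates on $TV$ lie in $[-\varsigma,\varsigma]$, and $E_j(0)=X_j$. Take $\varsigma$ small. Then all pairs are $\beta$-separated. By Lemma \ref{holder}, the projections $P_0,P^s,P^u$ onto $TV,E^s,E^u$ are $\alpha$-H\"older. Theorem \ref{global} now gives a normal linearization $H$ with remainder $O(|v|^{1+\beta})$.

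\emph{Step 2. Trivialize the normal bundle.}
For $x_c$ near $0$ put $\Delta(x_c):=\pi_c+P^s(x_c)\pi_s+P^u(x_c)\pi_u$. This family is $\alpha$-H\"older and invertible, with $\Delta(0)=id$. It maps $X_s$ and $X_u$ onto $E^s(x_c)$ and $E^u(x_c)$. Let $A_*(x_c)$ be the restriction of $\Delta(g(x_c))^{-1}DF(x_c)\Delta(x_c)$ to $X_*$. Let $\mathcal H(x)$ be the image under $H$ of the vector $\Delta(x_c)x_{su}\in N(x_c)$. Then \eqref{takens} holds, and
$$\mathcal H(x)=x_c+\Delta(x_c)x_{su}+O(|x_{su}|^{1+\beta}).$$
Since $\Delta$ is the identity on $X_c$,
$$x_c+\Delta(x_c)x_{su}-\tilde x_c-\Delta(\tilde x_c)(x-\tilde x_c)=\big(\Delta(x_c)-\Delta(\tilde x_c)\big)x_{su}=O(|x-\tilde x_c|^{1+\alpha}).$$
This proves \eqref{expo} for $\mathcal H$. It follows that $|\mathcal H(x)-\tilde x_c|$ is comparable to $|x-\tilde x_c|$ near $0$, and \eqref{expo} for $\mathcal H^{-1}$ follows. Thus (i) and (ii) hold.

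\emph{Step 3. The logarithmic bound.}
Let $X_c=\{0\}$. Choose $\beta<\alpha$ such that $\lambda_i\neq\lambda_j^{1+\gamma}$ for all $i,j$ and all $\gamma\in[\beta,\alpha)$, and take every $\gamma_{ij}=\beta$. By \eqref{LP} and the definition of $\chi_i$,
$$|h(v)|\le C\sum_{i,j}\sum_k\|A^{-k}|_{X_i}\|\,|A^k\pi_jv|^{1+\alpha}.$$
Here $k$ ranges over the integers with $(\lambda_j^{1+\beta}/\lambda_i)^k\le1$ and $0<|A^k\pi_jv|\le1$.

If $\lambda_i\ne\lambda_j^{1+\alpha}$, then $(\lambda_j^{1+\alpha}/\lambda_i)^k$ decays exponentially on this half-line, and the inner sum is $O(|v|^{1+\alpha})$. If $\lambda_i=\lambda_j^{1+\alpha}$, the half-line is the one on which $\lambda_j^k\ge1$. Then $|k|\le C|\log|\pi_jv||$, and each term is at most $C(1+|k|)^{\nu-1}|\pi_jv|^{1+\alpha}$. The number $\nu$ depends on the Jordan blocks and equals $1$ in the diagonalizable case. Since $s^{1+\alpha}|\log s|^\nu$ is increasing near $0$, we obtain (iii) for $\mathcal H$, and hence for $\mathcal H^{-1}$.
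\end{proof}

\section{An equivariant retraction}\label{s5}

\begin{proof}[Proof of Lemma {\rm\ref{retr}}]
Embed a neighborhood of $V$ in $M$ smoothly in some $\R^D$. Write $d(y):=\operatorname{dist}(y,V)$ and $y_k:=F^k(y)$.

\emph{Step 1. A retraction with derivative $P_0$.}
Since $TV$ is $\beta$-H\"older, $V$ is a $C^{1,\beta}$ submanifold. So a tubular neighborhood of $V$ in $\R^D$ has a $C^{1,\beta}$ retraction $r_0$ onto $V$. Let $Q(p)$ be the orthogonal projection of $\R^D$ onto $T_pM$, followed by $P_0(p)$. Then $Q$ is $\beta$-H\"older and is the identity on $T_pV$. Hence $q-p-Q(p)(q-p)=O(|q-p|^{1+\beta})$ for $p,q\in V$.

Lemma \ref{whitney} gives a $C^{1,\beta}$ map $R$ with $R(p)=p$ and $DR(p)=Q(p)$ on $V$. The map $r:=r_0\circ R$ is a $C^{1,\beta}$ retraction onto $V$ with $Dr=P_0$ on $T_VM$. Therefore $r$ satisfies the estimates in (b) for all small $u$.

Because $P_0$ commutes with $T$, each $F^{-n}\circ r\circ F^n$ is also a $C^{1,\beta}$ retraction with derivative $P_0$ on $T_VM$. For two maps $r_1,r_2$ on a subset of $M$ near $V$, write $r_1\sim r_2$ if
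$$|r_1-r_2|\le Cd^{1+\beta}\quad\text{and}\quad\|Dr_1-Dr_2\|\le Cd^\beta .$$
Thus $F^{-n}\circ r\circ F^n\sim r$ for $|n|\le m$. To obtain (b), it suffices to construct $\sigma\sim r$.

\emph{Step 2. A function that increases along orbits.}
By compactness, choose $c\in(0,t_0)$ with
$$t(v_{k+1})-t(v_k)>3c\qquad\text{for }v\in K(t_0),\ |k|\le2m .$$
Choose a smooth function $\tilde t$ on the nonzero vectors of $TM$, positively homogeneous of degree $0$, with $|\tilde t-t|<c/2$ on $N$. Put $\tau(y):=\tilde t(\exp_{r(y)}^{-1}y)$ for $y\notin V$ near $V$. Then $\tau$ is $C^1$, and $\|D\tau\|\le C/d$.

Let $(v,u)$ be admissible and $y=\exp_pu$. In local coordinates, $\exp_{r(y)}^{-1}y=u-P_0u+o(|u|)$. For bounded $k$ we also have $\exp_{p_k}^{-1}y_k=T^ku+o(|u|)$. Hence, for $\eta$ and $\delta$ small enough,
\begin{equation}\label{tau}
|\tau(y_k)-t(v_k)|<c,\qquad|k|\le2m+1 .
\end{equation}
Every $y\notin V$ close to $V$ comes from an admissible pair. Indeed, take $p=r(y)$, $u=\exp_p^{-1}y$ and $v=u-P_0u$; then $|P_0u|\le C|u|^{1+\beta}$ by Step 1. Fix $\delta'$ such that this applies when $0<d(y)<\delta'$, and put
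$$\mathcal C:=\{y:0<d(y)<\delta',\ 2t_0<\tau(y)<1-2t_0\}.$$
By \eqref{tau} and \eqref{m}, every $y\in\mathcal C$ satisfies
\begin{equation}\label{incr}
\tau(y_{k+1})>\tau(y_k)+c\quad(|k|\le2m),\qquad\tau(y_{-m})<\tfrac12<\tau(y_m).
\end{equation}
Now decrease $\delta$ so that admissible pairs give $d(y)<\delta'$. Then (a) follows from \eqref{tau}.

\emph{Step 3. Gluing.}
Let $\vartheta$ be a smooth function of $\tau$ with values in $[0,1]$, equal to $0$ for $\tau\le\frac12$ and to $1$ for $\tau\ge\frac12+c$. Put
$$r':=F^{-1}\circ r\circ F,\qquad \zeta:=r\circ\big(\vartheta r+(1-\vartheta)r'\big).$$
Since $r'\sim r$ and $\|D\vartheta\|\le C/d$, we have $\vartheta r+(1-\vartheta)r'\sim r$. Hence $\zeta\sim r\circ r=r$.

For $y\in\mathcal C$, by \eqref{incr} there is a unique $n=n(y)\in(-m,m]$ with $\tau(y_{n-1})<\frac12\le\tau(y_n)$. Define $\sigma(y):=F^{-n}(\zeta(y_n))$.

For $y'$ near $y$, the index $n(y')$ equals $n$ or $n+1$. In the second case $\tau(y'_n)<\frac12$ and $\tau(y'_{n+1})>\frac12+c$, so
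$$\zeta(y_n')=F^{-1}(r(y'_{n+1}))=F^{-1}(\zeta(y'_{n+1})).$$
Thus $\sigma=F^{-n}\circ\zeta\circ F^n$ near $y$, with $n$ fixed. It follows that $\sigma$ is $C^1$ and that $\sigma\sim F^{-n}\circ r\circ F^n\sim r$. This proves (b).

Finally, if $y,y_k\in\mathcal C$ and $|k|\le m$, then \eqref{incr} gives $n(y_k)=n(y)-k$. This proves (c).
\end{proof}

\section{Injectivity of the conjugacy}\label{s6}

\begin{proof}[Proof of Lemma {\rm\ref{inj}}]
In this proof $\epsilon$ is small and fixed, and ``small'' vectors are small compared with $\epsilon$.

\emph{Step 1. If $v\in N(p)$ is small and nonzero and $H(v)\in\mathcal C$, then $\sigma(H(v))=p$.}

By Lemma \ref{retr}(a), $v\in K(t_0)$. By \eqref{m}, the numbers $\kappa_k:=\kappa(v_k)$ and $\chi(v_{k+1})-\mathbf 1_{k\ge0}$ vanish unless $|k|\le m$, and $\sum_k\kappa_k=1$. For $|k|\le m+1$ the cut-off $\rho$ equals $1$ at $u_k:=u(v_k)$. Put $z_k:=T^{-k}P_0u_k=T^{-k}P_0h(v_k)$.

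By \eqref{rec}, $z_{k+1}-z_k=T^{-k-1}P_0\phi_h(v_k)$. So the $E_0$-component of $h=\mathcal Kh$ reads
$$z_0=\sum_k\big(\chi(v_{k+1})-\mathbf 1_{k\ge0}\big)(z_{k+1}-z_k)+\sum_k\kappa_k\big(z_k-T^{-k}P_0\sigma_{p_k}(u_k)\big).$$
Summation by parts shows that the first sum equals $z_0-\sum_k\kappa_kz_k$. Therefore
\begin{equation}\label{avg}
\sum_k\kappa_kT^{-k}P_0\sigma_{p_k}(u_k)=0 .
\end{equation}
Let $q:=\sigma(H(v))$ and $\xi:=\exp_p^{-1}q$, so that $|\xi|\le C|v|$. If $\kappa_k\ne0$, then $F^k(H(v))=H(v_k)\in\mathcal C$. Lemma \ref{retr}(c) then gives
$$\sigma_{p_k}(u_k)=\exp_{p_k}^{-1}g^k(q)=T^k\xi+o(|\xi|).$$
By \eqref{avg}, $P_0\xi=o(|\xi|)$. On the other hand, $\xi-P_0\xi=o(|\xi|)$ because $q\in V$. Both estimates are uniform, so $\xi=0$ for small $v$.

\emph{Step 2. If $v\in N(p)$ and $v'\in N(p')$ are small and $H(v)=H(v')$, then $p=p'$.}

By \eqref{dist}, there is $L\ge1$ such that $H(w)=H(w')$ implies $|w'|\le L|w|$ for $w,w'\in B$. This settles the case $v=0$. By induction, it also shows the following. If $|v_k|\le\epsilon/(2\Lambda L)$ for all $k$ between $0$ and $n$, then for those $k$
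\begin{equation}\label{same}
H(v_k)=F^k(H(v))=H(v'_k),\qquad|v_k'|\le L|v_k| .
\end{equation}

Suppose that $0<t(v)<1$, and choose $n$ with $\kappa(v_n)\ne0$. By Lemma \ref{weights}(b) and \eqref{convex}, $|v_k|\le C|v|$ for $k$ between $0$ and $n$. (The proof of $|v_n|\le C|v|$ in that lemma does not use $|v_n|\le1$.) So \eqref{same} applies, and $H(v_n)=H(v_n')\in\mathcal C$. Step 1 gives $p_n=\sigma(H(v_n))=p'_n$, whence $p=p'$.

Suppose that $t(v)=0$, that is, $v\in E^s$. Then \eqref{same} holds for all $k\ge0$, so $\xi_k:=\exp_{p_k}^{-1}p_k'$ satisfies $|\xi_k|\le C|v_k|$. By \eqref{NH}, fix $n$ with $\|T^n|_{E^s}\|\le\frac14\m(T^n|_{E_0})$ at every point. Since $p_k,p_k'\in V$ are close,
$$|\xi_{k+n}|\ge\tfrac12\m(T^n|_{E_0(p_k)})|\xi_k| .$$
Thus the bounded ratio $|\xi_k|/|v_k|$ at least doubles every $n$ steps, which forces $\xi_0=0$. The case $t(v)=1$ is the same with time reversed.

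\emph{Step 3. If $v,v'\in N(p)$ are small and nonzero and $H(v)=H(v')$, then $v=v'$.}

By \eqref{convex}, $J:=\{k:v_k,v_k'\in B\}$ is an interval containing $0$. We have $u(v)=u(v')$, and $T+\tilde f$ is injective on fibers. So \eqref{rec} gives $u(v_k)=u(v'_k)=:u_k$ for all $k\in J$. As $\eta\le\frac13$, it follows that $\frac12|v_k|\le|v'_k|\le2|v_k|$ on $J$.

At a finite endpoint $l$ of $J$, one of $|v_l|,|v'_l|$ exceeds $6\epsilon$, so both exceed $3\epsilon$. By \eqref{convex}, the same holds for all indices beyond $l$. Hence $\phi_h(v_k)=\phi_h(v_k')=0$ for $k\notin J$.

For $n\in J$ we have $v_n-v_n'=h(v_n')-h(v_n)$, and this vector lies in $N$. Taking the $N$-component of \eqref{LP}, we get
$$v_n-v_n'=\sum_{k:\,n+k\in J}\ \sum_{i=1}^\ell\big(\chi_i(v'_{n+k})-\chi_i(v_{n+k})\big)T^{-k-1}P_i\tilde f(u_{n+k}).$$
Put $S:=\sup_{k\in J}|v_k-v_k'|/|v_k|\le3$. By \eqref{lipchi}, each coefficient is at most $CS$ in absolute value. If a coefficient is nonzero, one of the two values of $\chi_i$ differs from $\mathbf 1_{k\ge0}$. Then Lemma \ref{weights}(a) applies to $v_n$ or to $v_n'$. Since the two orbits have comparable norms on $J$,
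$$|v_n-v_n'|\le CS\sum_k\theta^{|k|}|v_n|^{1+\beta}\le C\epsilon^\beta S|v_n| .$$
Thus $S\le C\epsilon^\beta S$, and $S=0$ for small $\epsilon$.
\end{proof}

\section{Counterexamples}\label{s7}

Most of our examples are skew products
\begin{equation}\label{skew}
F(x,v,w):=\big(g(x),\ a(x)v,\ b(x)w+\Omega(|v|)\big),\qquad v,w\in\R .
\end{equation}
Here $g$ is a smooth diffeomorphism of an interval or a circle, and $a,b$ are smooth with values in $(0,1)$. The function $\Omega\ge0$ is $C^1$, with $\Omega(0)=\Omega'(0)=0$. Let $T$ be the map \eqref{skew} with $\Omega$ removed.

\begin{lemma}\label{obstr}
Let $x_n=g^n(x_0)\to x_\pm$ as $n\to\pm\infty$, where $g'(x_+)=1$. Suppose that $a,b$ equal constants $a_\pm,b_\pm$ near $x_\pm$, and that for some $\beta\ge0$
$$b_+\ge a_+^{1+\beta},\qquad\sum_{k\ge0}b_-^{-k}\,\Omega(\delta a_-^k)=\infty\quad\text{for all small }\delta>0 .$$
Then no map $H$, defined for $x\in\{x_n\}$ and small $z=(v,w)$, satisfies both $F\circ H=H\circ T$ and $H(x,z)=(x,z)+o(|z|^{1+\beta})$ uniformly in $x$.
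\end{lemma}

\begin{proof}
Suppose that $H$ exists, and fix a small $\delta$. For large $n_0$, let $(x_n,v_n,0)_{n\ge-n_0}$ be the $T$-orbit with $v_{-n_0}=\delta$. Its image $(x_n',v_n',w_n')$ under $H$ is an $F$-orbit, and $|w'_{-n_0}|\le\delta$.

The distance from $x_n'$ to $x_n$ decays exponentially, while $g'(x_+)=1$. So $x_n'=x_n$ for large $n$, and hence for all $n$. The ratio $v_n'/v_n$ is then constant, and it tends to $1$. Thus $v_n'=v_n$. With $B_n:=\prod_{k=-n_0}^{n-1}b(x_k)$,
$$\frac{w_n'}{B_n}=w'_{-n_0}+\sum_{k=-n_0}^{n-1}\frac{\Omega(v_k)}{B_{k+1}} .$$
The left side tends to $0$, because $w_n'=o(v_n^{1+\beta})$ and $b_+\ge a_+^{1+\beta}$. Choose $n_1$, independent of $n_0$, such that $a(x_k)=a_-$ and $b(x_k)=b_-$ for $k\le-n_1$. Then
$$\delta\ge|w'_{-n_0}|\ge\sum_{k=0}^{n_0-n_1}b_-^{-k-1}\Omega(\delta a_-^k),$$
which is impossible for large $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{bands}, (b)$\Rightarrow$(a)}]
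Suppose that $I_i$ meets both $(1+\beta)I_j$ and $(1+\alpha)I_j$. The two intervals $I_i,I_j$ have the same sign. Passing to the inverse map if necessary, we may assume that they are negative.

Take $g(x)=x+\frac1{10}\sin^2x$ on $\R/2\pi\mathbb Z$, with $x_-=0$ and $x_+=\pi$. Every orbit spends a uniformly bounded time outside any given neighborhood of these two fixed points, and $g'=1$ at both. So $Dg^k$ grows subexponentially in $|k|$. Let $\Omega(s)=s^{1+\alpha}$. Choose $a,b$ with $\log a\in I_j$ and $\log b\in I_i$ everywhere, constant near $x_\pm$, and with
$$\log a_-=\max I_j,\quad\log b_-=\min I_i,\quad\log a_+=\min I_j,\quad\log b_+=\max I_i .$$
Our assumption gives $b_-\le a_-^{1+\alpha}$ and $b_+\ge a_+^{1+\beta}$, so Lemma \ref{obstr} applies.

To realize the other bands, take the product of \eqref{skew} with suitable linear maps of the line. The zero section is then normally hyperbolic with the prescribed bands, and $P_0$ is constant. Suppose there were a normal linearization as in (b). Setting the extra variables equal to zero and discarding the extra components would give a map excluded by Lemma \ref{obstr}. For $\alpha=1$ the example is $C^\infty$.
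\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{sharp}}]
(i) A Takens conjugacy with $D\mathcal H(0)=id$ satisfies $F\circ\mathcal H=\mathcal H\circ A$ on $X_{su}$ near $0$. For $F(x)=Ax+|x_1|^{1+\alpha}e$, with a Euclidean norm and $0\ne e\in X_1$, this identity is incompatible with $\mathcal H(x)=x+o(|x|^{1+\alpha})$.

Now let $\lambda_i=\lambda_j^{1+\alpha}$, so that $i\ne j$. Choose $e\in X_j$ in a real eigenline or eigenplane, and a norm with $|A^ke|=\lambda_j^k$ for all $k$. Let $\xi:X_i\to\mathbb C$ be a nonzero real-linear map with $\xi\circ A=\mu\xi$ and $|\mu|=\lambda_i$, real-valued if $\mu$ is real. Choose $c_k\in X_i$ with $\xi(c_k)=\mu^{k+1}$ and $|c_k|\le C\lambda_i^k$. Let $\rho_0$ be a smooth bump function, equal to $1$ near $0$ and supported in a sufficiently small ball. Put
$$F(x):=Ax+\sum_{k:\ \lambda_j^k\le1}c_k\,\rho_0\big(\lambda_j^{-k}(x-A^ke)\big).$$
The supports of the summands are pairwise disjoint and do not meet $X_c$, and $|c_k|\le C\lambda_j^{(1+\alpha)k}$. So $F$ is $C^{1,\alpha}$, $DF(0)=A$, and $X_c$ is invariant.

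Let $\mathcal H(x)=x+o(|x|)$ be a Takens conjugacy. When $\lambda_j^k$ is small, the $k$-th bump equals $1$ at $\mathcal H(A^ke)$. Hence $w_k:=\pi_i\mathcal H(A^ke)$ satisfies $w_{k+1}=Aw_k+c_k$, and $\mu^{-k}\xi(w_k)=k+\text{const}$. Since $\pi_iA^ke=0$, we obtain
$$|\mathcal H(x)-x|\ge C^{-1}|x|^{1+\alpha}|\log|x||\qquad\text{along }x=A^ke\to0 .$$

(ii), (iii) Use \eqref{skew} near $0\in\R^3$, with $a\equiv\frac12$ and $g(x)=x+e^{-1/x^2}\sin^2(\pi/x)$. The $x$-axis is $X_c$. The points $1/n$ are fixed with $g'=1$, and orbits between them run from $1/(n+1)$ to $1/n$. Given $b_0\in(0,1)$, choose a smooth $b$ with $b(0)=b_0$ that equals $b_0\exp((-1)^ne^{-n})$ near $1/n$ for all large $n$. Every neighborhood of $0$ then contains an invariant interval $[x_-,x_+]$ with $b_-<b_0<b_+$.

Let $\mathcal H$ be a uniformly differentiable Takens conjugacy, and take such an interval in its domain. Comparing first order terms in \eqref{takens} shows that $\Delta(x)X_{su}$ is a continuous $DF$-invariant complement of $X_c$. Over $[x_-,x_+]$ this complement is the graph of a bounded bundle map $X_{su}\to X_c$ commuting with $DF$. That map vanishes, since $DF^k$ contracts $X_{su}$ exponentially and $X_c$ at most subexponentially. Thus
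$$H(x,z):=\mathcal H(x,\Delta(x)^{-1}z)$$
satisfies $F\circ H=H\circ T$ over this interval, with a remainder of the same order as that of $\mathcal H$.

For (ii), take $\Omega(s)=s^{1+\alpha}$ and $b_0=2^{-1-\alpha}$. Close to $0$ we have $b_+=2^{-1-\beta}$ for some $\beta\in(0,\alpha)$, and the series in Lemma \ref{obstr} diverges. So $\mathcal H$ has no exponent larger than this $\beta$ on a neighborhood containing the interval.

For (iii), take $\Omega(s)=\int_0^s\omega$ and $b_0=\frac12$. Then $DF$ has modulus of continuity $O(\omega)$, and $\Omega(s)\ge s\omega(s)/2$ by concavity. Write $b_-=2^{-1-\gamma}$ with $\gamma>0$. Then
$$b_-^{-k}\Omega(\delta2^{-k})\ge\tfrac\delta2\,2^{\gamma k}\omega(\delta2^{-k}).$$
The right side is unbounded in $k$, since $\omega$ is monotone and is not $O(t^\gamma)$. Lemma \ref{obstr} with $\beta=0$ gives a contradiction.
\end{proof}

\appendix
\section{}

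We record the two classical results used above. The first is Whitney's extension theorem (\cite[Chapter VI, Theorem 4]{St}).

\begin{lemma}\label{whitney}
Let $Z\subset\R^D$ be compact and $0<\beta\le1$. Suppose that $R:Z\to\R^D$ and $Q:Z\to L(\R^D)$ satisfy
$$\|Q(q)-Q(p)\|\le C|q-p|^\beta,\qquad|R(q)-R(p)-Q(p)(q-p)|\le C|q-p|^{1+\beta}$$
for $p,q\in Z$. Then $R$ has a $C^{1,\beta}$ extension to $\R^D$ with $DR=Q$ on $Z$.
\end{lemma}

The second is the H\"older section theorem, applied to a dominated splitting (\cite{HPS,PSW}).

\begin{lemma}\label{holder}
Let $F$ be $C^{1,\alpha}$, let $V$ be a compact invariant set, and let $T_VM=E\oplus E'$ be a continuous invariant splitting. Suppose that, for all $k\ge0$ and $p\in V$,
$$\|T^k|_{E(p)}\|\le C\theta^k\m(T^k|_{E'(p)}),\qquad\operatorname{Lip}(F^{\pm k}|_V)\le CL^k,$$
where $0<\theta<1\le L$. If $0<\gamma\le\alpha$ and $\theta L^\gamma<1$, then $E$ and $E'$ are $\gamma$-H\"older.
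\end{lemma}

We apply it to the splittings $E^s\oplus(E_0\oplus E^u)$ and $(E^s\oplus E_0)\oplus E^u$. This gives the H\"older continuity of $E^s$, $E_0$, $E^u$ and of the associated projections.

\begin{thebibliography}{99}

\bibitem{Bel} G. R. Belitskii, Equivalence and normal forms of germs of smooth mappings, Russian Math. Surveys 33 (1978), 107--177.

\bibitem{BK} I. U. Bronstein and A. Ya. Kopanskii, \emph{Smooth Invariant Manifolds and Normal Forms}, World Scientific, 1994.

\bibitem{DZZ} D. Dragi\v cevi\'c, W. N. Zhang and W. M. Zhang, Smooth linearization of nonautonomous differential equations with a nonuniform dichotomy, Proc. Lond. Math. Soc. 121 (2020), 32--50.

\bibitem{Gr} D. M. Grobman, Homeomorphisms of systems of differential equations, Dokl. Akad. Nauk SSSR 128 (1959), 880--881.

\bibitem{GHR} M. Guysinsky, B. Hasselblatt and V. Rayskin, Differentiability of the Hartman--Grobman linearization, Discrete Contin. Dyn. Syst. 9 (2003), 979--984.

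\bibitem{GK} M. Guysinsky and A. Katok, Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations, Math. Res. Lett. 5 (1998), 149--163.

\bibitem{Ha} P. Hartman, On local homeomorphisms of Euclidean spaces, Bol. Soc. Mat. Mexicana 5 (1960), 220--241.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{KL} F. Kogelbauer and R. de la Llave, Existence and regularity of stable resonant spectral submanifolds and linearization maps, arXiv:2609.18236.

\bibitem{LXZ} Lu, Xia and Zhang, preprint on differentiable linearization in Banach spaces, as reported in \cite[Section 1]{LXZZ}.

\bibitem{LXZZ} W. Lu, Y. Xia, W. N. Zhang and W. M. Zhang, Differentiable normal linearization of partially hyperbolic dynamical systems, arXiv:2603.07063.

\bibitem{PS} C. Pugh and M. Shub, Linearization of normally hyperbolic diffeomorphisms and flows, Invent. Math. 10 (1970), 187--198.

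\bibitem{PSW} C. Pugh, M. Shub and A. Wilkinson, H\"older foliations, Duke Math. J. 86 (1997), 517--546.

\bibitem{RS} H. M. Rodrigues and J. Sol\`a-Morales, An invertible contraction that is not $C^1$-linearizable, C. R. Math. Acad. Sci. Paris 340 (2005), 847--850.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem{Ste} S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space II, Amer. J. Math. 80 (1958), 623--631.

\bibitem{vS} S. van Strien, Smooth linearization of hyperbolic fixed points without resonance conditions, J. Differential Equations 85 (1990), 66--90.

\bibitem{Ta} F. Takens, Partially hyperbolic fixed points, Topology 10 (1971), 133--147.

\bibitem{Tang} X. Tang, H\"older regularity of Hartman--Grobman theorem on vector bundle, arXiv:2607.26603.

\bibitem{TL} Z. Tong and Y. Li, Complete characterization of planar $C^1$ linearizability and optimal conjugacy regularity, arXiv:2609.21233.

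\bibitem{ZLZ} W. M. Zhang, K. Lu and W. N. Zhang, Differentiability of the conjugacy in the Hartman--Grobman theorem, Trans. Amer. Math. Soc. 369 (2017), 4995--5030.

\end{thebibliography}

\end{document}
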